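# The lecture hall parallelepiped by reduction modulo a diagonal lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Stanley described the lattice points of the $s$-lecture hall parallelepiped and deduced a descent formula for the $\delta$-vector of the $s$-lecture hall polytope. We give a simpler proof. The vertices of the polytope generate the lattice $s_1\mathbb Z\times\dots\times s_n\mathbb Z$, so the Liu–Stanley bijection is a change of coset representatives. Its inverse adds one vertex for each descent. The same computation with the opposite sign proves their reversal theorem, with no further case analysis.

## 1. The theorem

Let $s=(s_1,\dots,s_n)$ be a sequence of positive integers. The *$s$-lecture hall polytope* is
$$P_s=\Big\{x\in\mathbb R^n:\ 0\le \frac{x_1}{s_1}\le\dots\le\frac{x_n}{s_n}\le 1\Big\}.$$
Its vertices are
$$v_i=(0,\dots,0,s_{i+1},\dots,s_n),\qquad 0\le i\le n,$$
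with $v_n=0$. The *lecture hall parallelepiped* and the set of *$s$-inversion sequences* are
$$\operatorname{Par}_s=\Big\{\sum_{i=0}^{n-1}c_iv_i:\ 0\le c_i<1\Big\},\qquad \Psi_s=\{r\in\mathbb Z^n:\ 0\le r_i<s_i\}.$$

For every vector $x$ we use the convention $x_0/s_0=0$. For $r\in\Psi_s$, an index $i\in\{0,\dots,n-1\}$ is a *descent* if $r_i/s_i>r_{i+1}/s_{i+1}$, and an *ascent* if $r_i/s_i<r_{i+1}/s_{i+1}$. Thus $0$ may be an ascent but is never a descent. Write $\operatorname{Des}_s(r)$ and $\operatorname{Asc}_s(r)$ for these sets of indices, and $\operatorname{des}_s(r)$ and $\operatorname{asc}_s(r)$ for their sizes.

For $x\in\mathbb Z^n$, let $x\bmod s\in\Psi_s$ be the vector of coordinatewise remainders, and put $\bar r=(-r)\bmod s$. Write $\operatorname{rev}$ for reversal, $u=\operatorname{rev}s$, and $s^*=(s_1,\dots,s_n,1)$. The *height* of a point of $\mathbb R^{n+1}$ is its last coordinate.

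**Theorem.**

**(a)** *The map $x\mapsto x\bmod s$ is a bijection $\operatorname{Par}_s\cap\mathbb Z^n\to\Psi_s$, with inverse*
$$r\longmapsto r+\sum_{i\in\operatorname{Des}_s(r)}v_i .$$
*In coordinates, $x_j=r_j+s_j\cdot\#\{i\in\operatorname{Des}_s(r):i<j\}$.*

**(b)** *The map $x\mapsto(-x)\bmod s$ is a bijection between the same sets, with inverse*
$$r\longmapsto -r+\sum_{i\in\operatorname{Asc}_s(r)}v_i .$$

**(c)** *For $r\in\Psi_s$, the lattice point of $\operatorname{Par}_{s^*}$ with remainder $(r,0)$ has height*
$$\operatorname{des}_{s^*}(r,0)=\operatorname{asc}_s(\bar r)=\operatorname{des}_{u^*}(\operatorname{rev}\bar r,\,0).$$

**(d)** *We have $\displaystyle\sum_{t\ge0}\#(tP_s\cap\mathbb Z^n)\,z^t=\frac{\delta_s(z)}{(1-z)^{n+1}}$, where*
$$\delta_s(z)=\sum_{r\in\Psi_s}z^{\operatorname{des}_{s^*}(r,0)}=\sum_{r\in\Psi_s}z^{\operatorname{asc}_s(r)}.$$

Part (a) and the descent formula in (d) are the main result of Liu and Stanley [LS, Lemma 3.2, Theorems 3.6 and 3.9]. Part (c) contains their reversal theorem [LS, Theorem 5.8]. Their one remaining theorem is derived in Section 4. Result numbers in [LS], [BL] and [GS] refer to the arXiv versions.

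## 2. Earlier proofs, and what is new

The ascent formula in (d) is due to Savage and Schuster [SS]. They count barred inversion sequences in two ways, using a bijection with lecture hall partitions; see also [Sa, §14]. Part (b) is the parallelepiped form of their encoding.

The shortest earlier proofs that I know use two separate arguments.

1. **Solving for the quotients.** One writes $x_i=k_is_i+r_i$, substitutes into the defining inequalities, and determines the admissible quotient vectors $k$ for each $r$. Liu and Stanley do this for the parallelepiped [LS, Lemmas 3.3 and 3.5]. They obtain a recursion for $k$ and deduce bijectivity from its unique solvability. Brändén and Leander do it for the cone, in the greater generality of labeled posets [BL, Theorem 3.2 and Corollary 3.7]. The same comparison of quotients appears in recent work of Jochemko and Menon [JM].

2. **Matching descents with ascents.** The map $r\mapsto\bar r$ does not turn descents into ascents position by position, because zero entries stay zero. Liu and Stanley distinguish four cases and show that two of them occur equally often [LS, Lemma 5.11]. Gustafsson and Solus organize this cancellation by counting maximal blocks of nonzero entries [GS, Theorem 3.1].

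What is new here is the proof, which needs neither argument. I claim no novelty for the statements.

- Bijectivity is known before any inverse is computed, because the two sets represent the same cosets.
- The inverse is read from the signs of the coefficients in one linear identity. No inequality description of $\operatorname{Par}_s$, quotient vector, or recursion is needed.
- The descent and ascent numbers in (c) agree because they are the height of the same point. Zero entries need no special treatment.

Viewing the lattice points of a parallelepiped as a finite abelian group is standard (see [Hi, §2]), as is the passage to the Ehrhart series [BR, Chapter 3]. Kohl and Olsen [KO] noted that the correspondence with inversion sequences respects addition modulo $s$. We take that group structure as the starting point. I have not seen the theorem derived in this way. No cited result is used in the proofs below.

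## 3. Proof of the theorem

**Parts (a) and (b).** Let $e_1,\dots,e_n$ be the unit vectors. Since
$$v_{i-1}-v_i=s_ie_i\qquad(1\le i\le n),$$
the vectors $v_0,\dots,v_{n-1}$ form a basis of the lattice $\Lambda=s_1\mathbb Z\times\dots\times s_n\mathbb Z$, and every $x\in\mathbb R^n$ satisfies
$$x=\sum_{i=1}^n\frac{x_i}{s_i}(v_{i-1}-v_i)=\sum_{i=0}^{n-1}\Big(\frac{x_{i+1}}{s_{i+1}}-\frac{x_i}{s_i}\Big)v_i. \tag{1}$$

Each coset $x+\Lambda$ in $\mathbb Z^n$ contains exactly one point of $\operatorname{Par}_s$, obtained by replacing the coefficients in (1) by their fractional parts. It also contains exactly one point of $\Psi_s$ and exactly one point of $-\Psi_s$. So both maps are bijections.

For $x=\pm r$ with $r\in\Psi_s$, the coefficients in (1) lie in $(-1,1)$. Taking fractional parts therefore adds $1$ to the negative coefficients and leaves the others unchanged. The negative coefficients occur exactly at the descents of $r$ when $x=r$, and exactly at the ascents of $r$ when $x=-r$. This gives both inverse formulas.

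**Part (c).** The generators of $\operatorname{Par}_{s^*}$ are $(v_0,1),\dots,(v_n,1)$, all of height $1$. The vectors $(r,0)$ and $-(\bar r,0)$ have height $0$ and are congruent modulo $s^*$, so they reduce to the same point of $\operatorname{Par}_{s^*}$. Its height is $\operatorname{des}_{s^*}(r,0)$ by (a), and it is $\operatorname{asc}_{s^*}(\bar r,0)=\operatorname{asc}_s(\bar r)$ by (b). The remaining equality holds because the ascents of $0,\bar r_1/s_1,\dots,\bar r_n/s_n$ become descents when this list is read backwards.

**Part (d).** By (1) for $s^*$, the coefficients of $(x,t)\in\mathbb Z^{n+1}$ are
$$\frac{x_1}{s_1},\quad \frac{x_2}{s_2}-\frac{x_1}{s_1},\quad\dots,\quad t-\frac{x_n}{s_n}.$$
They are all nonnegative exactly when $t\ge0$ and $x\in tP_s$. Split them into fractional and integer parts. The pairs $(x,t)$ being counted are then exactly the sums of a lattice point of $\operatorname{Par}_{s^*}$ and a nonnegative integer combination of the $n+1$ generators, and each arises once. Since the generators have height $1$,
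$$\sum_{t\ge0}\#(tP_s\cap\mathbb Z^n)\,z^t=\frac{1}{(1-z)^{n+1}}\sum_{y\in\operatorname{Par}_{s^*}\cap\mathbb Z^{n+1}}z^{y_{n+1}}.$$
Now apply (a) and (c), noting that $\Psi_{s^*}=\Psi_s\times\{0\}$ and that $r\mapsto\bar r$ permutes $\Psi_s$. $\qquad\blacksquare$

**Example.** Take $s=(2,3)$ and $r=(1,1)$, so $\bar r=(1,2)$. The generators of $\operatorname{Par}_{s^*}$ are $g_0=(2,3,1)$, $g_1=(0,3,1)$ and $g_2=(0,0,1)$. The descents of $(r,0)$ are $1,2$, while the ascents of $\bar r$ are $0,1$. These different sets lead to the same point, of height $2$:
$$(1,1,0)+g_1+g_2=(1,4,2)=-(1,2,0)+g_0+g_1.$$

**The variants stated in [LS].** These follow at once.

- If $s_n=1$, then $r_n=0$ and $\operatorname{des}_{s^*}(r,0)=\operatorname{des}_s(r)$. This gives the second formula of their Theorem 3.9. Applied to $s^*$, it also shows that $\delta_{s^*}=\delta_s$.
- Liu and Stanley do not count $0$ as an ascent. If $s_1=1$, then $r_1=0$ and the two conventions agree. So (b), (c) and (d) give their Corollaries 6.2 and 6.3.
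- Summing (c) over $r$ gives $\delta_s=\delta_u$, which is their Lemma 5.1.

## 4. The Eulerian case

The original aim of [LS] was a bijective proof of a theorem of Corteel, Lee and Savage [CLS]. For completeness we derive this application too [LS, Theorem 4.1 and Proposition 6.4]. The extra ingredients are not new. They are the comparison of fractions in [LS, Lemma 4.2], the Lehmer code, and the classical sorting proof of Worpitzky's identity. We prove each of them.

**Corollary.** *Let $s=(n,\dots,1)$ and $u=(1,\dots,n)$. The maps*
$$\operatorname{Par}_{s^*}\cap\mathbb Z^{n+1}\ni(x,t)\longmapsto x\bmod s,$$
$$\operatorname{Par}_{u^*}\cap\mathbb Z^{n+1}\ni(x,t)\longmapsto\operatorname{rev}\big((-x)\bmod u\big)$$
*are bijections onto $\Psi_s$. Under either map, the image of $(x,t)$ has exactly $t$ ordinary descents. Moreover,*
$$\delta_s(z)=\delta_u(z)=\sum_{\pi\in\mathfrak S_n}z^{\operatorname{des}\pi},$$
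*and both $P_s$ and $P_u$ have Ehrhart polynomial $(t+1)^n$.*

*Proof.* Apply (a), (b) and (c) to $s$ and to $u$. Both maps are bijections, and the image $r$ of $(x,t)$ satisfies $t=\operatorname{des}_{s^*}(r,0)=\operatorname{des}_s(r)$. For $1\le i<n$ and $m=n-i$, we have $0\le r_{i+1}/m<1$. Hence
$$\frac{r_i}{m+1}>\frac{r_{i+1}}m\iff r_i>r_{i+1}+\frac{r_{i+1}}m\iff r_i>r_{i+1},$$
so $\operatorname{des}_s(r)$ counts ordinary descents.

The Lehmer code $r_i=\#\{j>i:\pi_j<\pi_i\}$ is a bijection $\mathfrak S_n\to\Psi_s$, because $\pi_i$ is the $(r_i+1)$-st smallest value not yet used. If $\pi_i>\pi_{i+1}$, then $r_i$ counts $i+1$ and every index counted by $r_{i+1}$, so $r_i>r_{i+1}$. Otherwise $r_{i+1}$ counts every index counted by $r_i$, so $r_i\le r_{i+1}$. The code therefore preserves descents, which gives the formula for $\delta_s=\delta_u$.

Finally, sort a word $w\in\{0,\dots,t\}^n$, breaking ties from left to right. This gives the unique $\pi\in\mathfrak S_n$ for which
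$$0\le w_{\pi_1}\le\dots\le w_{\pi_n}\le t$$
and $w_{\pi_i}<w_{\pi_{i+1}}$ at every descent $i$ of $\pi$. For fixed $\pi$, the $n+1$ gaps in this chain are nonnegative integers with sum $t$, subject only to being positive at the descents. Thus
$$\sum_{t\ge0}(t+1)^nz^t=\frac{\sum_{\pi\in\mathfrak S_n}z^{\operatorname{des}\pi}}{(1-z)^{n+1}}.$$
Comparison with (d) completes the proof. $\qquad\blacksquare$
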